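\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Finiteness of regular shrinkers with generic surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Regular shrinkers are the self-similar models for singularities of the curvature flow of planar networks, and it is conjectured that there are only finitely many. We study this question when each curve carries its own surface tension. For every topological type, with any number of closed regions, and for almost every choice of tensions, we prove that there are finitely many shrinkers up to rotation and that all of them are infinitesimally rigid. For special tensions finiteness fails, already for three phases with tensions $3,4,5$. We also show that every $3$-connected cubic plane graph occurs as a shrinker, and that the number of closed regions is unbounded for tensions arbitrarily close to equal. The case of exactly equal tensions is not decided.
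\end{abstract}
\maketitle

\section{Introduction}

Consider a connected embedded network in the plane in which all junctions are triple and each curve $e$ has a surface tension $\sigma_e>0$. The network is regular if the unit tangents leaving each junction satisfy the Herring condition
\begin{equation}\label{herring}
\sigma_1\tau_1+\sigma_2\tau_2+\sigma_3\tau_3=0 .
\end{equation}
The three tensions at a junction are always assumed to satisfy the strict triangle inequalities. Equal tensions give angles of $\frac{2\pi}{3}$. In the network flow, each curve moves by its curvature while \eqref{herring} is maintained. Bronsard and Reitich \cite{BR} proved short time existence for one junction with arbitrary angles. The survey \cite{MNPS} describes the theory for equal tensions.

By \eqref{herring}, the junction terms in Huisken's monotonicity formula \cite{Hu} cancel when each curve is weighted by its tension. The models for singularities are therefore the regular shrinkers, that is, the complete regular networks with
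\begin{equation}\label{shrinker}
\bar k+x^\perp=0,
\end{equation}
where $\bar k$ is the curvature vector. A regular shrinker $\Gamma$ generates the flow $\sqrt{-2t}\,\Gamma$, in which all closed regions vanish at the same point and time.

For equal tensions, the classification has advanced one closed region at a time. Abresch and Langer \cite{AL} treated curves without junctions. Chen and Guo \cite{CG}, whose setting also allows unequal tensions, classified the shrinkers with one closed region; see also \cite{Lens}. Baldi, Haus and Mantegazza \cite{BHM} ruled out the $\Theta$ shape. Chang and Lue \cite{CL} proved that the Cisgeminate eye is the only regular shrinker with two closed regions. Further numerical examples are collected in \cite{MNPS}. Two general conjectures lie behind this work. The first is that there are only finitely many regular shrinkers up to rotation; see \cite{C}. The second, due to H\"attenschweiler, is that the number of closed regions is bounded; see \cite[Section 5]{BHM}.

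A bound on the topology does not by itself give the first conjecture, since one must also exclude infinitely many shrinkers of one topological type. In the papers above this is done by estimating particular integrals. We prove it for all types at once, provided the tensions are generic. The precise meanings of type, degenerate and infinitesimally rigid are given in sections 3 and 4.

\begin{thm}\label{main}
For every type $G$ there is an open dense set $\mathcal U$ of tensions, of full measure, with the following property. For $\sigma\in\mathcal U$ there are, up to rotation, only finitely many regular or degenerate shrinkers of type $G$ with tensions $\sigma$. Each of them is infinitesimally rigid, and their number is locally constant on $\mathcal U$.
\end{thm}

In particular, for almost every list of $N$ positive numbers, only finitely many shrinkers have curves which carry different tensions from the list. The next theorem shows that there are many types to which this applies.

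\begin{thm}\label{many}
\begin{enumerate}
\item Every simple $3$-connected cubic plane graph is the type of a compact regular shrinker for some tensions.
\item Suppose that a plane network with triple junctions and at least $3$ rays becomes a simple $3$-connected graph when its rays are joined at infinity. Then it is the type of a regular shrinker for a nonempty open set of tensions.
\item For all $n\geq1$ and $\varepsilon>0$, there are regular shrinkers with $3n^2-3n+1$ closed regions and $6n$ rays for a nonempty open set of tensions in $(1-\varepsilon,1+\varepsilon)$.
\end{enumerate}
\end{thm}

Thus no bound on the number of closed regions is uniform near equal tensions. Finally, the exceptional set in theorem \ref{main} cannot be removed.

\begin{thm}\label{flex}
For every $n\ge1$ there are fixed tensions which admit a continuous family of pairwise noncongruent regular shrinkers with $n$ closed regions. For $n=1$, this happens in every system of three phases with $\sigma_{13}^2=\sigma_{12}^2+\sigma_{23}^2$.
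\end{thm}

These results do not settle the conjecture for exactly equal tensions. Theorem \ref{flex} shows that a proof of it must use the values of the angles.

Theorem \ref{main} is in the spirit of White's bumpy metrics theorem \cite{W} and its versions for geodesic nets by Staffa \cite{S} and by Chodosh and Mantoulidis \cite{ChM}. Those results perturb the metric. Here the metric is dictated by \eqref{shrinker}, and only finitely many parameters are free. We need two geometric facts in place of that freedom. A shrinker cannot be deformed while keeping its angles and the Gaussian lengths of its curves, and its closed regions cannot escape to infinity unless the angles satisfy a resonance relation.

Section 2 contains the estimates for a single curve. In section 3 we describe the closed regions. The two facts just mentioned are proved in sections 4 and 5, and theorem \ref{main} follows in section 6. Theorems \ref{many} and \ref{flex} are proved in sections 7 and 8. No numerical computation is used.

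\section{Variations of Abresch-Langer curves}

Let $J$ be the rotation by $\frac\pi2$ and $x\wedge y=\langle Jx,y\rangle$. We use polar coordinates $(R,\theta)$ and put $\rho=R^2/2$. In terms of the arc length $s$, equation \eqref{shrinker} is
\begin{equation}\label{ode}
x_s=\tau,\qquad \tau_s=kJ\tau,\qquad k=x\wedge\tau .
\end{equation}
As in \cite{CL}, its solutions are called AL-curves. They are the geodesics of the Gaussian metric $g=e^{-2\rho}|dx|^2$, whose curvature is $K=2e^{2\rho}$. We write $dt=e^{-\rho}ds$ for the Gaussian arc length.

The quantity $a=e^{-\rho}x\wedge\tau$ is constant on an AL-curve. If $a=0$, the curve lies on a line through the origin and we call it radial. If $a>0$, the curve is bounded and $\theta$ increases along it. In this case it is either the unit circle, or $R(\theta)$ is periodic with exactly two critical points in each period, a minimum below $1$ and a maximum above $1$. By \cite{AL}, the period $T$ satisfies
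\begin{equation}\label{period}
\pi<T<\sqrt2\,\pi .
\end{equation}

\begin{lem}\label{half}
Let $\gamma$ be a nonradial arc of an AL-curve on which $\theta$ changes by at least $\pi$.
\begin{enumerate}
\item The Gaussian length of $\gamma$ can be decreased by a small variation which fixes its ends.
\item If $\gamma$ lies in the closed unit disc, it lies on the unit circle.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the change is exactly $\pi$. Then some linear function $y$ vanishes at the ends of $\gamma$ and is positive between them. Put $z=1-R^2$ and $\mathcal Lv=e^{\rho}(e^{-\rho}v_s)_s$. From \eqref{ode} we get $\mathcal Ly=-y$ and $\mathcal Lz=-2z$. The second variation of the Gaussian length in the direction $yJ\tau$ is
\[
\int_\gamma\big(y_s^2-(1+k^2)y^2\big)e^{-\rho}ds=-\int_\gamma k^2y^2e^{-\rho}ds<0 .
\]
This proves (1). If $z\ge0$ on $\gamma$, then
\[
\int_\gamma yz\,e^{-\rho}ds=\int_\gamma(z\mathcal Ly-y\mathcal Lz)e^{-\rho}ds=\big[e^{-\rho}zy_s\big]_{\partial\gamma}\le0,
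\]
so $z\equiv0$.
\end{proof}

The test function in (1) is used by Brendle \cite{B} for surfaces. Part (2) is the estimate $\Delta\theta_{MN}<\pi$ of \cite[Section 2]{CL}, with a different proof.

Now take a smooth family of AL-curves, each parametrized by Gaussian arc length. At fixed $t$, let $\xi$ be the derivative of the position and $\eta$ the derivative of the Euclidean angle of the tangent. Rotation about the origin gives $(\xi,\eta)=(Jx,1)$. We measure the deviation from a rotation by
\begin{equation}\label{Z}
Z=e^{-\rho}(\xi-\eta Jx).
\end{equation}

\begin{lem}\label{transport}
Along the curve,
\begin{equation}\label{dZ}
dZ=-\langle x,Z\rangle\,Jx\;(x\wedge dx).
\end{equation}
If $Z\equiv0$, then $\eta$ is constant. Otherwise $Z$ never vanishes, and its argument $\mu$ is constant on a radial curve and satisfies
\begin{equation}\label{mu}
\frac{d\mu}{d\theta}=-R^4\cos^2(\theta-\mu)
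\end{equation}
on a nonradial one.
\end{lem}
\begin{proof}
The position and the tangent angle have $t$-derivatives $e^\rho\tau$ and $e^\rho k$. Linearizing and returning to the parameter $s$, we find
\[
\xi_s=\langle x,\xi\rangle\tau+\eta J\tau,\qquad
\eta_s=k\langle x,\xi\rangle+\xi\wedge\tau+\eta\langle x,\tau\rangle .
\]
For $Y=\xi-\eta Jx$, this becomes
\[
\eta_s=k\langle x,Y\rangle+Y\wedge\tau,\qquad
Y_s=\langle x,Y\rangle\tau-(Y\wedge\tau)Jx-k\langle x,Y\rangle Jx .
\]
The identity $\langle x,Y\rangle\tau-(Y\wedge\tau)Jx=\langle x,\tau\rangle Y$ gives \eqref{dZ}. Finally, $d\mu=Z\wedge dZ/|Z|^2$, $Z\wedge Jx=\langle x,Z\rangle$ and $x\wedge dx=R^2d\theta$.
\end{proof}

\begin{lem}\label{turn}
On an arc of an AL-curve along which $\theta$ increases by at most $\pi$, every solution of \eqref{mu} decreases by less than $2\pi$.
\end{lem}
\begin{proof}
This is clear on the unit circle. In the other cases, $\mu$ is monotone and $T>\pi$, so it suffices to consider a complete period.

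Shifting the parameter $t$ gives the solution $Z_0=\tau-kJx$ of \eqref{dZ}, with $\langle x,Z_0\rangle=RR_s$. Let $\mu_0$ be its argument. By \eqref{mu}, the angle $\theta-\mu_0$ is strictly increasing. Over a period it changes by a multiple of $2\pi$, and its cosine vanishes exactly twice. Hence it increases by $2\pi$.

The functions $\mu_0+j\pi$, $j\in\mathbb Z$, solve \eqref{mu}, and another solution $\mu$ cannot cross them. So $\theta-\mu$ increases by less than $3\pi$, and $\mu$ decreases by less than $3\pi-T<2\pi$.
\end{proof}

\section{The closed regions of a shrinker}

A \emph{type} is a finite connected graph $G$ with at least one vertex, in which every vertex has degree $3$, together with a cyclic order of the three edge ends at each vertex. Loops and multiple edges are allowed. Some edges, the rays, may have only one end. Let $E$ be the number of edges. The tensions which satisfy the strict triangle inequalities at all vertices form an open convex cone $\mathcal T\subset\R^E$.

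A \emph{configuration} of type $G$ consists of $\sigma\in\mathcal T$, a point $x_v$ for each vertex, a unit vector $\tau_h$ for each edge end, and a length $\ell_e\geq0$ for each edge other than a ray, subject to three conditions.
\begin{itemize}
\item At each vertex, the vectors $\tau_h$ satisfy \eqref{herring} and have the given cyclic order.
\item If $e$ has ends $h$ at $v$ and $\bar h$ at $w$, the solution of \eqref{ode} starting from $(x_v,\tau_h)$ reaches $(x_w,-\tau_{\bar h})$ at $s=\ell_e$.
\item If $h$ is the end of a ray at $v$, then $x_v\wedge\tau_h=0$.
\end{itemize}
The angles at the vertices are analytic functions of $\sigma$ alone.

A configuration is a \emph{shrinker} if contracting the edges of length zero leaves an embedded graph $\Gamma$ whose vertices have degree at least $3$. We call the vertices of $\Gamma$ junctions. The shrinker is \emph{regular} if all $\ell_e>0$, and \emph{degenerate} otherwise. In contrast with \cite[Section 7]{CL}, we do not allow curves to overlap.

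The tangents at a junction are distinct, by uniqueness for \eqref{ode}, and their weighted sum is zero. Since there are at least three, they do not lie in a closed half-plane. So every corner of every component of $\R^2\setminus\Gamma$ has angle less than $\pi$. These components are the regions, and the bounded ones are the closed regions. Closed regions are simply connected because $\Gamma$ is connected.

Call an open half-line from the origin \emph{generic} if it meets no junction and no radial edge. This excludes finitely many directions. The next lemma refines the star-shapedness property found in \cite[Section 3]{CL}.

\begin{lem}\label{height}
There is a function $u\ge0$ on $\R^2\setminus\Gamma$ which is constant on each region, is positive exactly on the closed regions, and drops strictly whenever a generic half-line, followed outward, crosses $\Gamma$.
\end{lem}
\begin{proof}
The number $\sigma_ea_e$ changes sign with the orientation of $e$ and vanishes on rays. By \eqref{herring}, its sum over the edges leaving a junction is zero. It is therefore a $1$-cycle in the plane, and bounds a compactly supported $2$-chain. This chain is a function $u$ which vanishes on the unbounded regions and satisfies
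\[
u(\text{left of }e)-u(\text{right of }e)=\sigma_ea_e .
\]
If $e$ is oriented so that $a_e>0$, a half-line from the origin crosses it from left to right, so $u$ drops. Every region meets a generic half-line, and this gives the assertions about the sign.
\end{proof}

\begin{lem}\label{region}
A closed region $f$ has area less than $\pi$. If $0\notin f$, the values of a continuous branch of $\theta$ on $f$ form an interval $(\theta_1,\theta_2)$ of length at most $\pi$.
\end{lem}
\begin{proof}
Twice the area is $\oint x\wedge dx=\oint k\,ds$. This is $2\pi$ minus the sum of the exterior angles, which are positive.

For the second claim, join two points of $f$ by a shortest path in the completion of $(f,g)$. The boundary is made of geodesics and corners of angle less than $\pi$. Hence the path stays away from the boundary and is an AL-curve in $f$. By lemma \ref{half}(1), $\theta$ changes along it by less than $\pi$.
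\end{proof}

\begin{prop}\label{cell}
A shrinker without rays has a closed region $f$ with $0\notin f$ whose boundary consists of two paths from $\theta=\theta_1$ to $\theta=\theta_2$, where $\theta_2-\theta_1\le\pi$. The first is a single edge $R=R_+(\theta)$. Along the second, $\theta$ is nondecreasing and, apart from radial pieces, $R=R_-(\theta)<R_+(\theta)$ for all but finitely many $\theta$. Here $R_-=0$ on the range of angles skipped when the path goes through the origin.
\end{prop}
\begin{proof}
By Euler's formula there are at least two closed regions. Let $f$ be one with the least value of $u$. A region containing the origin has a larger value than all others, so $0\notin f$ and lemma \ref{region} applies. By lemma \ref{height}, a generic half-line with direction $\theta\in(\theta_1,\theta_2)$ meets $f$ in a single interval $I(\theta)$.

Traverse $\partial f$ with $f$ on the left. Call an edge outer if $a>0$ and inner if $a<0$. By the choice of $f$, we have $u=0$ to the right of an outer edge. Let $e$ be an outer edge, ending at $p$. The boundary turns left at $p$ by an angle in $(0,\pi)$. So the next edge is outer, or inner, or radial and directed toward the origin.

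\emph{Case 1: the next edge is outer.} Then $u=0$ just beyond both edges. By lemma \ref{height}, $u=0$ at all points of a thin sector around the direction of $p$ which lie beyond these edges. This part of the sector contains no nonradial edge, since $u>0$ on one side of such an edge. A third edge at $p$ must therefore run radially outward. It cannot end, since its endpoint would lie on a nonradial edge. So it is a ray, which is a contradiction.

\emph{Case 2: the next edge is inner or radial.} If it is inner, $I(\theta)$ shrinks to $p$ as $\theta\uparrow\theta(p)$. If it is radial, it either reaches the origin or is followed by an inner edge, and $I(\theta)$ converges to a segment of $\Gamma$. In both situations, the open set $f$ contains no point with direction $\theta(p)$. Hence $\theta(p)=\theta_2$.

In the same way, $e$ starts at $\theta_1$. So $e$ is the only outer edge. The rest of $\partial f$ is made of inner and radial edges, and after reversing it we obtain the second path.
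\end{proof}

\section{Variations which preserve the lengths}

A \emph{variation} $\delta$ of a configuration is a solution $(\delta\sigma,\delta x_v,\delta\tau_h,\delta\ell_e)$ of the linearization of the equations which define a configuration. A shrinker is \emph{infinitesimally rigid} if every variation with $\delta\sigma=0$ is an infinitesimal rotation about the origin. Let $L_e$ be the Gaussian length of $e$, which is finite also for rays.

We describe a variation on one edge. Let $U_h=e^{\rho}\tau_h$, and let $U$ be the $g$-unit tangent of the edge $e$ leaving $v$ through $h$. Varying the initial data of this geodesic gives a Jacobi field
\begin{equation}\label{jacobi}
\xi=bU+yJU,\qquad b\text{ constant},\qquad y_{tt}+Ky=0 .
\end{equation}
We have $\delta x_v=\xi(0)$, and at the other end $\delta x_w=\xi(L_e)+\delta L_e\,U$. At both ends the covariant variation of $U$ is $y_tJU$.

If $e$ is a ray, the variation of $(x_v,\tau_h)$ is a rotation about the origin together with a slide along the ray. So $y$ is a multiple of the normal component of $Jx$, and $\delta L_e=-b$.

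\begin{lem}\label{green}
Any two variations $\delta_1$, $\delta_2$ satisfy
\[
\sum_e\delta_1\sigma_e\,\delta_2L_e=\sum_e\delta_2\sigma_e\,\delta_1L_e .
\]
\end{lem}
\begin{proof}
For an end $h$ of $e$ at $v$, put
\[
B_h=g\big(\delta_1(\sigma_eU_h),\delta_2x_v\big)-g\big(\delta_2(\sigma_eU_h),\delta_1x_v\big),
\]
with covariant variations. By \eqref{herring}, the sum of the $B_h$ at each vertex is zero. In the notation \eqref{jacobi},
\[
B_h=b_2\,\delta_1\sigma_e-b_1\,\delta_2\sigma_e+\sigma_e\big((y_1)_ty_2-(y_2)_ty_1\big).
\]
The Wronskian is constant along $e$, and is zero if $e$ is a ray. At the other end the same formula holds with the opposite sign and with $b_i+\delta_iL_e$ in place of $b_i$. So each edge, whether or not it is a ray, contributes $\delta_2\sigma_e\,\delta_1L_e-\delta_1\sigma_e\,\delta_2L_e$ to $\sum_hB_h=0$.
\end{proof}

The next result holds for all tensions. Its analogue on the round sphere, with rotations about a single axis, is false. The reason it holds here is that the coefficient $R^4$ in \eqref{mu} is strictly increasing.

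\begin{thm}\label{rigid}
If a variation of a shrinker satisfies $\delta\sigma_e=\delta L_e=0$ for all $e$, it is an infinitesimal rotation.
\end{thm}
\begin{proof}
Since $\delta\sigma=0$, the three tangents at a vertex turn at the same rate. Since $\delta L_e=0$, the pair $(\xi,\eta)$ of section 2 along an edge agrees at both ends with the variation of the vertex and of its tangents. Thus $\xi$, $\eta$ and $Z$ are continuous on $\Gamma$.

It is enough to find one zero of $Z$. Indeed, lemma \ref{transport} and connectedness then give $Z\equiv0$, with $\eta$ constant and $\xi=\eta Jx$.

If $\Gamma$ has a ray, then $\delta L_e=0$ means that its endpoint does not slide. So $Z=0$ there.

Suppose that $\Gamma$ has no ray and that $Z$ never vanishes. Take the region $f$ of proposition \ref{cell}. Let $\mu_+$ and $\mu_-$ be continuous arguments of $Z$ along its two boundary paths, with the same initial value. The argument does not change on radial pieces. Hence $\mu_\pm$ solve
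\[
\frac{d\mu_\pm}{d\theta}=-R_\pm(\theta)^4\cos^2(\theta-\mu_\pm)\qquad\text{on }[\theta_1,\theta_2].
\]
The cosines vanish only at isolated points, because $\theta-\mu_\pm$ are strictly increasing. Since $R_-<R_+$, comparison gives
\[
\mu_+(\theta_2)<\mu_-(\theta_2)\le\mu_-(\theta_1)=\mu_+(\theta_1).
\]
The two paths end at the same junction, so $\mu_-(\theta_2)-\mu_+(\theta_2)$ is a multiple of $2\pi$. Therefore $\mu_+$ decreases by at least $2\pi$. But the first path is a single AL-curve with $\theta_2-\theta_1\le\pi$. This contradicts lemma \ref{turn}.
\end{proof}

\section{The size of a shrinker}

Take a path in $G$ through distinct vertices $v_1,\dots,v_n$, $n\ge1$. Take two different edge ends, $h$ at $v_1$ and $h'$ at $v_n$, which are not used by the path. If all edges of the path have length zero, the angle from $\tau_h$ to $\tau_{h'}$ is
\begin{equation}\label{res}
\pi+\sum_{i=1}^n\epsilon_i\beta_i(\sigma).
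\end{equation}
Here $\beta_i\in(0,\pi)$ is the angle through which one turns at $v_i$, and $\epsilon_i=\pm1$ is determined by the cyclic order. We call $\sigma$ \emph{resonant} if one of these finitely many expressions lies in $2\pi\mathbb Z$. Let $\mathcal T'$ be the set of nonresonant tensions.

\begin{lem}\label{nonres}
The set $\mathcal T'$ is open and has full measure in $\mathcal T$.
\end{lem}
\begin{proof}
Since \eqref{res} is analytic and $\mathcal T$ is connected, we only need to show that \eqref{res} is not identically a multiple of $2\pi$. At $\sigma=(1,\dots,1)$, its derivative with respect to the tension of the path edge from $v_i$ to $v_{i+1}$ is $-(\epsilon_i+\epsilon_{i+1})/\sqrt3$, by the law of cosines. If all these derivatives vanish, the signs alternate. Then the value at this point is $\pi$ or $\pi\pm\frac\pi3$.
\end{proof}

\begin{prop}\label{compact}
For $\sigma$ in a compact subset of $\mathcal T'$, the positions $x_v$ and the lengths $\ell_e$ of all shrinkers of type $G$ are uniformly bounded.
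\end{prop}
\begin{proof}
Let $\Gamma_j$ be shrinkers whose tensions converge in $\mathcal T'$. We pass to subsequences freely. We may assume that each vertex converges or tends to infinity, that all $\tau_h$ and $a_e$ converge, that all $\ell_e$ converge in $[0,\infty]$, and that the set of edges of length zero is fixed.

Call an edge short if its length tends to zero. A \emph{cluster} is a component of the subgraph formed by the convergent vertices and the short edges between them. The other edge ends at its vertices are its \emph{legs}.

\emph{Step 1: the limit tangents of the legs of a cluster are distinct and do not lie in a closed half-plane.} They are distinct because the limit tensions are nonresonant. Given a unit vector $\nu$, take the junction of the cluster at which $\langle x,\nu\rangle$ is largest; we may assume it is the same for all $j$. The limit tangents at this junction are again distinct, there are at least three, and their weighted sum is zero. So one of them has $\langle\tau,\nu\rangle>0$. If its edge were short, it would be almost straight and would lead to a larger value of $\langle x,\nu\rangle$. Hence it belongs to a leg.

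\emph{Step 2: in a fixed neighborhood of the limit point $p$ of a cluster, $\Gamma_j$ consists only of this cluster and initial arcs of its legs, for large $j$.} Let $B$ be a small disc centered at $p$. For large $j$, the cluster and initial arcs of its legs form a component of $\Gamma_j\cap B$. By step 1, the limits of the legs divide $B$ into sectors with angles less than $\pi$ at $p$.

Suppose that another component comes arbitrarily close to $p$. It is an arc crossing $B$, or a second cluster with its legs. Since $\Gamma_j$ is embedded, its limit lies in one closed sector. This is impossible for a smooth arc through $p$, and by step 1 it is impossible for a cluster.

\emph{Step 3: two disjoint arcs of $\Gamma_j$ cannot converge to the same segment of a line $\Lambda$ through the origin.} Suppose they do. Their extensions as AL-curves are graphs over longer and longer parts of $\Lambda$, converge to $\Lambda$, and solve $y''=(1+y'^2)(sy'-y)$. The two graphs stay disjoint as long as neither has reached a junction.

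If one of them reaches a junction at bounded distance, consider the first place where this happens in the limit. By step 2, the two graphs are legs of one cluster there. They have the same limit tangent, contrary to step 1.

Otherwise, as in \cite{CM}, the normalized differences of the graphs converge to a positive solution of $v''-sv'+v=0$ on $\R$. Then $e^{-s^2/2}v'$ is strictly decreasing. So it is either below a negative constant near $+\infty$ or above a positive constant near $-\infty$. In both cases $v$ changes sign, which is a contradiction.

\emph{Step 4: the closed regions stay in a bounded set.} Suppose not. Choose $R_0$ so that the disc $|x|<R_0$ contains all convergent vertices and all edges with $\lim a_e\ne0$. Fix a large $R_1$. For large $j$, the annulus $R_0\le|x|\le R_1$ contains no vertex. It meets $\Gamma_j$ in arcs joining its two boundary circles, and the change of $\theta$ on these arcs tends to zero uniformly.

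Some closed region reaches beyond the annulus. By lemma \ref{height}, one of the pieces into which the arcs cut the annulus lies in a closed region. By lemma \ref{region}, its area is less than $\pi$. It is therefore bounded by two different arcs whose angular distance is at most $2\pi/(R_1^2-R_0^2)+o(1)$. Letting $R_1\to\infty$ along a diagonal sequence contradicts step 3.

\emph{Step 5: conclusion.} Every nonradial edge borders a closed region, and every junction other than the origin lies on a nonradial edge. So all vertices, and all edges other than rays, stay in a fixed disc.

Suppose that $\ell_e\to\infty$. The limit AL-curve is bounded, so it is not radial. For large $j$, the change of $\theta$ along $e$ then exceeds $2\pi+\sqrt2\pi$. The function $R(\theta+2\pi)-R(\theta)$ has mean zero over a period, so it vanishes somewhere. By \eqref{period}, the edge $e$ meets itself, which is a contradiction.
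\end{proof}

\section{Generic tensions}

We use the following standard properties of subanalytic sets; see \cite{DM}. They are closed under finite unions, complements and closures, and under analytic maps which are proper on the closure of the set. A nonempty subanalytic set $A$ satisfies $\dim(\overline A\setminus A)<\dim A$. It has a locally finite partition into subanalytic submanifolds, called strata, on each of which a given analytic map has constant rank.

\begin{proof}[Proof of theorem \ref{main}]
Fix an edge end $h_0$. Every shrinker has exactly one rotation with $\tau_{h_0}=(1,0)$. Let $\mathcal M$ be the set of shrinkers of type $G$ with this normalization and with $\sigma\in\mathcal T'$. Let $\Pi$ be the projection to $\sigma$.

The set $\mathcal M$ is subanalytic in the manifold of all data $(\sigma,x_v,\tau_h,\ell_e)$ with $\sigma\in\mathcal T'$ and $\ell_e\in\R$. Indeed, the equations of a configuration are analytic. For each choice of the edges of length zero, embeddedness is expressed with quantifiers over arc length parameters. Locally these parameters range over bounded intervals, since two rays which meet outside a disc about the origin containing all the vertices also meet on its boundary.

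By proposition \ref{compact}, the map $\Pi:\overline{\mathcal M}\to\mathcal T'$ is proper. Partition $\mathcal M$ into strata on which $\Pi$ has constant rank.

Let $S$ be a stratum of rank $E$, and let $\delta_1$ be a variation of a shrinker in $S$ with $\delta_1\sigma=0$. Tangent vectors of $S$ are variations, so there are variations $\delta_2$ with arbitrary $\delta_2\sigma\in\R^E$. By lemma \ref{green}, $\delta_1L_e=0$ for all $e$. By theorem \ref{rigid}, $\delta_1$ is a rotation. Thus every shrinker in $S$ is infinitesimally rigid. Because of the normalization, $d\Pi$ is also injective on $S$. So $\dim S=E$, and $\Pi|_S$ is a local diffeomorphism.

Let $\mathcal B$ be the union of the sets $\Pi(S)$ for the strata of rank less than $E$, and of the sets $\Pi(\overline S\setminus S)$ for the strata of rank $E$. By properness, $\mathcal B$ is subanalytic in $\mathcal T'$. It has dimension less than $E$, and so does its closure. By lemma \ref{nonres}, the set $\mathcal U=\mathcal T'\setminus\overline{\mathcal B}$ is open, dense and of full measure in $\mathcal T$.

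Over $\mathcal U$, only strata of rank $E$ occur, and locally only finitely many. Each is mapped to $\mathcal U$ by a proper local diffeomorphism. Its fibers are therefore finite, with locally constant cardinality.
\end{proof}

\begin{rmk}
In models of grain growth, the tensions are the entries of a symmetric matrix $(\sigma_{ij})$ indexed by $N$ phases. Consider the regular shrinkers in which different edges separate different pairs of phases. They have finitely many types, and their tensions are independent entries of the matrix. So there are finitely many of them for almost every matrix. Theorem \ref{main} makes no claim when several edges are required to have the same tension.
\end{rmk}

\section{Regular shrinkers with many closed regions}

At small scales the Gaussian metric is almost flat, so we start from straight networks. We obtain them from Maxwell's reciprocal figures \cite{M}.

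Let $D$ be a convex polygon, triangulated so that each side of $D$ is a side of a triangle. Let $\varphi$ be a convex function on $D$ whose maximal domains of linearity are these triangles. Define a network $N(\varphi)$ as follows. Its vertices are the values of $\nabla\varphi$ on the triangles. The vertices of adjacent triangles are joined by a segment. For each side of $D$, a half-line leaves the corresponding vertex in the direction of the outer normal.

This network is the set where the Legendre transform of $\varphi$ is not differentiable, so it is embedded. Its closed regions correspond to the interior vertices of the triangulation. The edges at a vertex point along the outer normals of its triangle. Hence \eqref{herring} holds if the tension of each edge is the length of the corresponding side.

\begin{lem}\label{free}
Let $x_0\in\R^2$. For small $\varepsilon>0$ there is a network $N_\varepsilon$ of AL-curves satisfying \eqref{herring}, such that $\varepsilon^{-1}(N_\varepsilon-x_0)$ and its tensions converge to $N(\varphi)$ and its tensions. The edges corresponding to the half-lines, which we call arms, converge to the AL-curves leaving $x_0$ in the directions of the half-lines. If the arms are cut off before these limit curves meet themselves or each other again, $N_\varepsilon$ is embedded. If $x_0+N(\varphi)$, with its tensions, is symmetric about a line through $0$ and $x_0$, so is $N_\varepsilon$.
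\end{lem}
\begin{proof}
Let $d_\varepsilon$ be the distance of the metric $e^{|x_0|^2-|x_0+\varepsilon y|^2}|dy|^2$, which is Euclidean for $\varepsilon=0$. Cut each half-line at length $1$, and keep its new endpoint fixed. Let $l_e$ be the lengths of the resulting segments. As a function of the other vertices, the energy
\[
\sum_{e=vw}\frac{\sigma_e}{2l_e}\,d_\varepsilon(y_v,y_w)^2
\]
is a strictly convex quadratic for $\varepsilon=0$, with critical point $N(\varphi)$. For small $\varepsilon$ it has a unique nearby critical point. This is a network of geodesics satisfying \eqref{herring} with tensions $\sigma_ed_\varepsilon(y_v,y_w)/l_e$. Uniqueness gives the symmetry.

Put $x=x_0+\varepsilon y$ and extend the arms. Near $x_0$, their tangents stay close to the directions of the half-lines, which are distinct. Away from $x_0$, they converge smoothly to disjoint embedded arcs. This gives embeddedness.
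\end{proof}

\begin{lem}\label{cap}
Suppose that $\varphi=0$ on $\partial D$ and $\varphi<0$ inside. Then, arbitrarily close to the tensions of $N(\varphi)$, there is a nonempty open set of tensions which admit a regular shrinker of the same type.
\end{lem}
\begin{proof}
On a triangle along $\partial D$, the gradient of $\varphi$ is a positive multiple of the outer normal. So the half-lines of $N(\varphi)$ point radially outward.

Take $x_0=0$ in the definition of $d_\varepsilon$. Put $L^\varepsilon_e(y)=d_\varepsilon(y_v,y_w)$ for an edge $vw$, and $L_e^\varepsilon(y)=-\int_0^{|y_v|}e^{-\varepsilon^2s^2/2}ds$ for a ray at $v$. For $\varepsilon>0$, the critical points of $F_\varepsilon=\sum\sigma_eL_e^\varepsilon$ near $N(\varphi)$ become regular shrinkers after scaling by $\varepsilon$. Since $F_\varepsilon$ is invariant under rotations, we may restrict the endpoint $y_{v_0}$ of one ray to its original line.

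We claim that $(y,\sigma)\mapsto d_yF_0$ is a submersion at $N(\varphi)$. A vector $\xi$ which annihilates the image of its differential lies in the kernel of the Hessian of $F_0$ and satisfies $dL^0_e(\xi)=0$ for all $e$. By the linearization of \eqref{herring}, all edges turn at the same rate. The condition on the chosen ray gives $\xi_{v_0}=0$, so this rate is zero. The segments keep their lengths and directions, and hence $\xi=0$. This proves the claim. For each small $\varepsilon$ we thus obtain a critical point, with tensions close to the original ones.

It remains to show that this critical point is nondegenerate, for then it persists for all nearby tensions. Take a variation of the shrinker with $\delta\sigma=0$. In the notation \eqref{jacobi}, put $\omega=y_t$, so that $\omega_t=-Ky$ and $(\omega_t/K)_t=-\omega$. The function $\omega$ is continuous at the vertices, because the angles are fixed. By \eqref{herring}, its outgoing derivatives there satisfy $\sum\sigma_e\omega_t=0$.

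Rotation gives $\omega_0=1-R^2$, which is positive on all edges other than rays when $\varepsilon$ is small. Put $q=\omega/\omega_0$. The quantity $c_e=\omega_0^2q_t/K$ is constant on each edge and zero on the rays, and $\sum\sigma_ec_e=0$ at each vertex. Summing over the edges other than rays, we get
\[
\sum_e\sigma_e\int_e\frac{\omega_0^2q_t^2}{K}\,dt=\sum_{e=vw}\sigma_ec_e\big(q(w)-q(v)\big)=0 .
\]
So $q$ is constant, and the normal components of the variation are those of a rotation. Since the normals at each vertex span the plane, the variation is a rotation.
\end{proof}

\begin{proof}[Proof of theorem \ref{many}]
We use Steinitz's theorem that every simple $3$-connected planar graph is the graph of a convex polytope in $\R^3$; see \cite{Zi}. The embedding of such a graph in the sphere is unique up to reflection.

(1) Take a simplicial polytope dual to $G$, and let $z$ be the vertex dual to the unbounded region. By a projective map, send to infinity a plane which touches the polytope only at $z$, so that $z$ becomes the upward direction. The polytope becomes the epigraph of a function $\varphi$ as above. The network $N(\varphi)$ is $G$ with its outer cycle removed.

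Apply lemma \ref{free} with $x_0=0$ and fix a small $\varepsilon$. The arms are almost radial and cross the unit circle transversally at distinct points. Orient them outward, and let $\sigma_i$, $\tau_i$, $a_i$ be their tensions, tangents and constants. Summing $\sum\sigma_ea_e=0$ over the vertices gives $\sum\sigma_ia_i=0$.

We now construct the outer cycle. Take a point $x$ on the first arm near the unit circle, and a vector $P$ near the counterclockwise unit tangent of the circle. Follow the AL-curve in the direction $P$, keeping $P$ tangent and $|P|$ constant. On arriving at the $i$-th arm, replace $P$ by $P+\lambda\sigma_i\tau_i$ and continue. One complete turn defines a return map $\Psi_\lambda$.

During a turn, $e^{-\rho}x\wedge P$ changes by $\lambda\sum\sigma_ia_i=0$. So $\Psi_\lambda$ preserves the surface $e^{-\rho}x\wedge P=e^{-1/2}$. On this surface, $\Psi_0$ is the Poincar\'e map of the unit circle as a closed geodesic. The Jacobi equation of the circle is $y_{\theta\theta}+2y=0$, so the eigenvalues are $e^{\pm2\sqrt2\pi i}\neq1$. Hence $\Psi_\lambda$ has a fixed point for small $\lambda>0$. It gives a simple closed curve near the unit circle.

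Cut the arms at this curve, give its arcs the tensions $|P|$, and multiply the tensions of $N_\varepsilon$ by $\lambda$. The rule for changing $P$ is then exactly \eqref{herring}.

(2) Take a polytope dual to the graph obtained by joining the rays. All facets are triangles, except possibly the facet $D$ dual to the vertex at infinity. Choose a point $z$ just outside the polytope, near an interior point of $D$. Send to infinity a plane through $z$ which misses the polytope, so that the lines through $z$ become vertical and $D$ becomes horizontal. The other facets then form the graph of a convex function $\varphi$ over $D$ which is zero on $\partial D$ and negative inside. Lemma \ref{cap} applies.

(3) Consider the triangular lattice with unit edges. Let $\|\cdot\|$ be the norm whose unit ball is the hexagon spanned by the six shortest lattice vectors. The function
\[
\Phi(p)=\|p\|+\kappa|p|^2-n
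\]
is strictly convex for $\kappa>0$. Take the lattice triangulation of $\{\|p\|\le n\}$ and move its $6n$ boundary vertices radially onto $\{\Phi=0\}$. For small $\kappa$, we obtain a triangulation of a convex $6n$-gon $D$ by acute triangles with sides $1+O(\kappa)$. It has $3n^2-3n+1$ interior vertices.

Let $\varphi$ be the piecewise linear interpolation of $\Phi$. Each triangle lies in a sector on which $\|\cdot\|$ is linear, so $\|\cdot\|$ equals its own interpolation. The interpolation of $|p|^2$ has gradient twice the circumcenter on each triangle. Since the triangles are acute, it bends strictly upward across every interior side. Thus $\varphi$ satisfies the assumptions of lemma \ref{cap}, and the tensions of $N(\varphi)$ are $1+O(\kappa)$.
\end{proof}

\section{Continuous families of regular shrinkers}

The unit circle is invariant under rotations. So two pieces of a shrinker which are joined only by arcs of this circle can be rotated separately. We construct pieces which are narrow enough to leave room for this motion.

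\begin{proof}[Proof of theorem \ref{flex}]
\emph{Case 1: $n=1$.} Let $p,q>0$ and $r=\sqrt{p^2+q^2}$. At a point $x$ of the unit circle, the vectors
\[
-Jx,\qquad x,\qquad (pJx-qx)/r
\]
satisfy \eqref{herring} with tensions $p$, $q$, $r$. The first is tangent to the unit circle, and the second to a ray. The AL-curve in the third direction enters the unit disc and returns to the circle after a change of angle $\Delta$. By lemma \ref{half}(2), $\Delta<\pi$. This arc is symmetric about the line through its point nearest to the origin. So we can place the mirror image of the first junction at its other end.

Take two copies of this arc with its two rays. For $0<t\le\pi-\Delta$, join them by arcs of the unit circle of lengths $t$ and $2\pi-2\Delta-t$. The four arcs form a graph over $\theta$ in the closed unit disc, and the four rays lie outside the disc. We obtain regular shrinkers with fixed tensions, and different values of $t$ give noncongruent ones.

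Give phase $1$ to the closed region, phase $2$ to the unbounded regions along the circular arcs, and phase $3$ to the other two. Then $\sigma_{12}=p$, $\sigma_{23}=q$ and $\sigma_{13}=r$.

\emph{Case 2: $n>1$.} Let $D$ be a thin isosceles triangle whose short base has outer normal $(1,0)$. Start with $\varphi=0$. Repeat the following $n-1$ times: subdivide the triangle along the base into three at a point of the axis, and lower $\varphi$ slightly at that point. The network $N(\varphi)$ is symmetric about the horizontal axis and has $n-1$ closed regions. Its half-lines have direction $(1,0)$ and directions close to $(0,\pm1)$.

Apply lemma \ref{free} with $x_0=(\frac12,0)$. By symmetry, the first arm is a ray. The AL-curve through $x_0$ with vertical tangent meets the unit circle transversally, and its arc in the disc has change of angle less than $\pi$. So if $D$ is thin and $\varepsilon$ is small, the other two arms reach the unit circle transversally at $\theta=\pm\Delta'/2$, with $\Delta'<\pi$.

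End each of these arms at a junction with a ray and an arc of the unit circle, as in case 1. The tensions $q$ and $p$ are the radial and tangential components of the tension vector of the arm. Now use this piece in place of one of the two pieces of case 1. Since $\Delta+\Delta'<2\pi$, the lengths of the two circular arcs can again vary continuously. The resulting regular shrinkers have $n$ closed regions and fixed tensions.
\end{proof}

\end{document}
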